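\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\sl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Finite Nichols algebras over the Verlinde categories of $\sl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

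\begin{document}

\begin{abstract}
We classify, up to finitely many exceptions, the non-invertible simple objects with a finite Nichols algebra in the braided fusion categories of type $\sl_2$, tensored with an arbitrary pointed braided category. At every sufficiently large level there are, up to a simple current, exactly twelve such Nichols algebras. All of them arise by semisimplification from small quantum groups of rank two and their relatives. At each remaining level there are only finitely many. For simple objects, this answers a question of Lentner at all but finitely many levels.

Our main tool is an obstruction to finiteness, valid in any semisimple ribbon category, which comes from twisted cyclic homology. We apply it to Galois conjugates of the unit object, chosen by a sieve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every object $V$ of a braided tensor category has a \emph{Nichols algebra} $B(V)$, a graded Hopf algebra inside that category. It is called \emph{finite} if it vanishes in all large degrees. Finite Nichols algebras turn semisimple tensor categories into non-semisimple ones, and over pointed categories they have been classified by Heckenberger \cite{Hec09}. Much less is known over categories whose objects have non-integral dimensions.

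The basic examples of such categories are the Verlinde categories $\CC_h$ of $\sl_2$ at level $k=h-2$, with simple objects $V_0,\dots,V_k$. Parabolic subalgebras of small quantum groups yield finite Nichols algebras over them after semisimplification. Lentner \cite[Problem 8]{Len26} poses the problem of computing the Nichols algebras in these categories, and asks whether there are more finite ones.

The examples live in the product of $\CC_h$ with a pointed category, which accounts for the center of the Levi subalgebra. We therefore allow an arbitrary pointed factor. For a simple object this amounts to multiplying the braiding by an arbitrary scalar.

Before semisimplification, Nichols algebras of simple modules over quantum groups can be reduced to diagonal type \cite{Ros98,Ufe04,AA20}. This does not decide the question. Semisimplification discards most of $V_j^{\otimes n}$ once $n$ is much larger than $k/j$, so an infinite Nichols algebra might become finite. The closest earlier result is due to Li \cite{Li26}. He develops reflections in general braided categories and deduces that for $SU(2)_{4m}$, for $PSU(2)_k$ with $k$ odd and for the minimal models $\mathcal M(2,p)$, all without a pointed factor, a non-trivial finite Nichols algebra is generated by a simple object. For a simple object reflections give no information, and this is the case we treat.

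Let $Q=e^{2\pi i/h}$. We write $B(j,z)$ for the Nichols algebra of $V_j$, with the braiding rescaled so that it acts by $z\in\C^\times$ on the summand $V_{2j}\subset V_j\otimes V_j$. It suffices to consider $1\le j\le k/2$, see Remark \ref{rem:general}.

\begin{theorem}\label{thm:main}
There is a constant $h_0$ with the following properties.
\begin{enumerate}
\item Let $h\ge h_0$ and $1\le j\le k/2$. Then $B(j,z)$ is finite if and only if $(j,z)$ is one of the following twelve pairs:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc|cc|c}
j&1&1&1&1&1&2&2&3\\ \hline
z&z=Q&z^2=Q&z^3=Q&z=-1&z^2+z+1=0&z=Q^2&z=-1&z=Q^3\\
\text{type}&A_2&B_2&G_2&\sl(2|1)&\mathfrak{br}(2)&B_2&\mathfrak{osp}(3|2)&G_2
\end{array}
\]
\item For each $h<h_0$ there are only finitely many pairs $(j,z)$ with $1\le j\le k/2$ for which $B(j,z)$ is finite.
\end{enumerate}
\end{theorem}

So the answer to Lentner's question for simple objects is negative, apart from finitely many triples $(h,j,z)$. We do not compute $h_0$, and we do not list the remaining triples. Some do occur, for instance $(8,1,Q^{-2})$, which comes from the braiding of standard type $G_2$ in \cite{Hec09}. For a non-simple object with finite Nichols algebra, the theorem restricts each simple summand, but we do not determine which sums occur.

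The idea of the proof is as follows. Consider the coefficients of the logarithm of the character of a Nichols algebra, which play the role of root multiplicities. If the algebra is finite, then its cyclic homology, twisted by a Galois conjugate of the unit object, vanishes. This forbids roots whose degree satisfies a certain congruence modulo $h$. Outside the table, we find such a root in a degree low enough to be under control.

\medskip
The individual steps, and the earlier ideas they use, are the following.

In Section \ref{sec:prelim} we fix conventions and recall the relation between $B(j,z)$ and a Nichols algebra of diagonal type and rank two.

In Section \ref{sec:obstructions} we prove four general constraints. The first is an analogue of Kostant's theorem on Lie algebra homology \cite{Kos61}; for the defining relations of Nichols algebras of braided vector spaces, compare \cite{Fan11}. The next two rest on a braided form of Radford's trace formula \cite{Rad94}, and one of them plays the role of the Shapovalov determinant of \cite{HY10}. The fourth uses the fact, which goes back to Igusa \cite{Igu92}, that the Euler characteristic of cyclic homology is governed by the logarithm of the Hilbert series.

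In Section \ref{sec:sl2} we specialize to $\sl_2$. The Schwarz lemma bounds the order of $z$ modulo powers of $Q$, which proves part (2) of the theorem. The Galois symmetry of modular data \cite{CG94} and the indicator formula of Ng and Schauenburg \cite{NS10} turn the fourth constraint into a numerical test.

In Section \ref{sec:classification} we prove part (1), separately for small and for large $j$. The appendix contains three elementary lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nichols algebras in ribbon categories}

Let $\CC$ be a strict semisimple ribbon category over $\C$, with simple unit and finite-dimensional morphism spaces. We write $c$ for the braiding, $M_{X,Y}=c_{Y,X}c_{X,Y}$ for the double braiding, and $\theta$ for the twist. Thus $\theta_{X\otimes Y}=M_{X,Y}(\theta_X\otimes\theta_Y)$, and both partial traces of $c_{X,X}$ equal $\theta_X$. For simple $Y$, the partial trace of $M_{X,Y}$ over $X$ is a scalar $\chi_Y(X)$. In particular $\chi_\one(X)=\dim X$.

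Let $V$ be simple and let $B=B(V)=\bigoplus_{n\ge0}B^n$, where $B^n$ is the image of the quantum symmetrizer on $V^{\otimes n}$; see \cite{BB13}. We denote its multiplication, comultiplication and antipode by $\mu,\Delta,S$, and homogeneous components by $\mu_{r,s},\Delta_{r,s}$. On $B^n$ the antipode is induced by $(-1)^n$ times the positive half twist. Hence
\begin{equation}\label{eq:S2}
S^2|_{B^n}=\theta_V^{-n}\,\theta_{B^n}.
\end{equation}
If $B$ is finite with top degree $N$, then $G:=B^N$ is its object of integrals and is therefore invertible \cite{Tak99}.

All $B$-modules are non-negatively graded, with components in $\CC$. With coefficients in the rational Grothendieck ring of $\CC$, we put
\[
\ch B=\sum_n[B^n]t^n,\qquad (\ch B)^{-1}=\sum_nD_nt^n,\qquad \log\ch B=\sum_n\Lambda_nt^n .
\]
For simple $Y$ we put $P_Y(t)=\sum_n\chi_Y(B^n)t^n$.

\subsection{The Verlinde categories}

Let $h=k+2\ge4$, $q=e^{\pi i/h}$ and $Q=q^2$. The modular category $\CC_h$ is the semisimplification of the category of tilting modules of $U_q(\sl_2)$. We have $V_b\otimes V_{b'}=\bigoplus V_e$, where $e$ runs from $|b-b'|$ to $\min(b+b',2k-b-b')$ in steps of two. Moreover
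\begin{equation}\label{eq:data}
\theta_{V_b}=q^{b(b+2)/2},\qquad \chi_{V_{y-1}}(V_b)=\frac{q^{y(b+1)}-q^{-y(b+1)}}{q^y-q^{-y}} .
\end{equation}
All dimensions are positive, and $\dim V_b\ge\sqrt2$ for $0<b<k$. The \emph{weights} of $V_b$ are $b,b-2,\dots,-b$, and we extend this notion additively.

For $x\in\C^\times$ let $\PP_x$ be the category of $\Z$-graded vector spaces with braiding $x^{mn}$ and twist $x^{n^2}$. Its simple objects $\C_n$ have dimension one. For $1\le j\le k/2$ we put
\[
V=V_j\boxtimes\C_1\in\CC_h\boxtimes\PP_x,\qquad z=xq^{j^2/2},\qquad B(j,z)=B(V).
\]
We drop the factor $\C_n$ when the degree is clear.

\begin{remark}\label{rem:general}
These algebras cover all non-invertible simple objects of $\mathcal D\boxtimes\PP$, where $\mathcal D$ is any braided fusion category with the fusion rules of $\CC_h$ and $\PP$ is any pointed braided category.

Indeed, by \cite{FK93} the braid group representations of $\mathcal D$ are Galois conjugate to those of $\CC_h$, up to rescaling. An invertible object with self-braiding $x$ is the image of $\C_1$ under a braided tensor functor defined on $\PP_x$, whatever the associator \cite{JS93}. Nichols algebras are transported along such functors, as in \cite[Sections 3 and 6]{GLO18}. Finally $V_{k-j}=V_j\otimes V_k$, and tensoring with an invertible object only rescales the braid group representations.
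\end{remark}

\subsection{A Nichols algebra of diagonal type}\label{sec:diagonal}

Let $\BB$ be the Nichols algebra of diagonal type with generators $x_1,x_2$ and braiding matrix
\[
q_{11}=Q,\qquad q_{12}=q_{21}=q^{-j},\qquad q_{22}=z .
\]
Let $\ch\BB\in\Z[[w,t]]$ be its Hilbert series, where $w$ counts $x_1$ and $t$ counts $x_2$. We define numbers $d(u,n)$ and $\ell(u,n)$ by
\[
(\ch\BB)^{-1}=\sum d(u,n)w^ut^n,\qquad \log\ch\BB=\sum \ell(u,n)w^ut^n .
\]

We use the standard decomposition $\BB\cong K\#\,\C[x_1]/(x_1^h)$, see \cite{Ros98,HS20}. Here $K$ is the Nichols algebra of the span of the elements $(\ad x_1)^ux_2$, $0\le u\le j$. As a braided vector space, this span is the $U_q(\sl_2)$-module $V_j$ with its braiding multiplied by $x$. Thus each $K^n$ is a $U_q(\sl_2)$-module, in which bidegree $(u,n)$ has weight $jn-2u$. This has the following consequences.

\begin{enumerate}
\item[(D1)] If $\BB$ is finite-dimensional, then $B(j,z)$ is finite. Indeed, a symmetrizer which vanishes on $V_j^{\otimes n}$ still vanishes after semisimplification.
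\item[(D2)] If $jn\le k$, then $V_j^{\otimes n}$ has no negligible summands, so $B^n$ and $K^n$ have the same weights. For $n\geq 1$ in this range, $\ell(u,n)$ is the multiplicity of the weight $jn-2u$ in $\Lambda_n$.
\item[(D3)] If $jn\le k$ and $2u\le jn$, then $d(u,n)$ is the coefficient of $V_{jn-2u}$ in $D_n$. For $jn\le k$ and $u<h$ we have $d(u,n)=-d(jn+1-u,n)$. Both statements follow from $(1-w)(w^u+\dots+w^{jn-u})=w^u-w^{jn+1-u}$.
\end{enumerate}

Finally, write $(n)_z=1+z+\dots+z^{n-1}$ and put
\begin{equation}\label{eq:a}
a=\min\{n\ge0 : (n+1)_z=0\ \text{ or }\ z^n=Q^j\}\in\{1,2,\dots,\infty\}.
\end{equation}
By \cite[Lemma 14]{Ros98}, we have $(\ad x_2)^nx_1\neq0$ exactly for $n\le a$. Decomposing $\BB$ with respect to $x_2$ gives:
\begin{enumerate}
\item[(D4)] $\ell(1,n)=1$ for $0\le n\le a$.
\item[(D5)] If $z^a=Q^j$, then $d(u,n)=-d(u,au+1-n)$ whenever $n$ and $au+1-n$ are less than the order of $z$. This is the symmetry in (D3), with the two generators exchanged.
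\end{enumerate}

\section{Obstructions to finiteness}\label{sec:obstructions}

In this section $\CC$ is any semisimple ribbon category as above, $V$ is simple and $B=B(V)$. We call a simple object $X$ \emph{resonant in degree $n$} if $\theta_X=\theta_V^n$.

For a fixed simple object $Y$ we define the \emph{rotation}
\[
\rho_{X,Z}=(1_Z\otimes M_{X,Y})(c_{X,Z}\otimes1_Y)(\theta_X\otimes1_Z\otimes1_Y)\colon\ X\otimes Z\otimes Y\to Z\otimes X\otimes Y .
\]
It is natural in $X$ and $Z$. The braid relations and the balancing axiom give
\begin{equation}\label{eq:rho}
\rho_{X\otimes X',Z}=\rho_{X',Z\otimes X}\,\rho_{X,X'\otimes Z},\qquad \rho_{X,\one}=\theta_Y^{-1}\theta_{X\otimes Y}.
\end{equation}
We write $\rho_X$ for the endomorphism $\rho_{X,X^{\otimes(g-1)}}$ of $X^{\otimes g}\otimes Y$. Then $\rho_X^g=\theta_Y^{-1}\theta_{X^{\otimes g}\otimes Y}$.

We first state all results of this section and then prove them in turn.

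\begin{theorem}\label{thm:obstructions}
\leavevmode
\begin{enumerate}
\item Only objects which are resonant in degree $n$ occur in $D_n$.
\end{enumerate}
Assume from now on that $B$ is finite, with top component $G$, and let $Y$ be simple.
\begin{enumerate}
\setcounter{enumi}{1}
\item We have $M_{G,V}=\theta_V^{-2}$.
\item If $P_Y(t)=0$, then $t^n\theta_{Y'}=\theta_Y$ for some $n\ge1$ and some simple $Y'\subset V^{\otimes n}\otimes Y$.
\item Suppose $P_Y(1)\ne0$. Let $Y'$ be simple with $\theta_{Y'}=\theta_Y$. Put $F(X)=\Hom(Y',X\otimes Y)$ and $\langle X\rangle=\dim F(X)$, extended linearly. Then for $n\ge1$ the number $\langle\Lambda_n\rangle$ is a sum of at most $n2^n$ terms
\[
\varepsilon\,\Tr\bigl(\rho_X^{\,l}\mid F(X^{\otimes g})\bigr).
\]
Here $|\varepsilon|\le1$, $g\ge2$ divides $n$, $l$ is prime to $g$, and $X$ is a summand of $V^{\otimes n/g}$.
\end{enumerate}
\end{theorem}

\subsection{The homology of $B$}

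\begin{proof}[Proof of Theorem \ref{thm:obstructions}(1)]
On a graded object, let $\Theta$ act in degree $n$ by $\theta_V^{-n}\theta$. Since $D_n$ is the Euler characteristic of $\Tor^B(\one,\one)$ in degree $n$, it suffices to show that $\Theta$ acts trivially on $\Tor^B(\one,\one)$.

Let $U,U'$ be modules, with $V$ acting by $\alpha$ and $\alpha'$. Then $\Theta\alpha'=\alpha' M_{V,U'}(1\otimes\Theta)$, and $V$ acts on $U\otimes U'$ by $\alpha\otimes1+(1\otimes \alpha')(c_{V,U}\otimes1)$. Put
\[
\psi=c_{U',U}^{-1}(1\otimes\Theta^{-1})\colon U\otimes U'\to U'\otimes U,\qquad \Gamma=(M_{V,U'}^{-1}\otimes1)(1_V\otimes\psi).
\]
Naturality of the braiding gives
\[
\psi(\alpha\otimes1)=(1\otimes \alpha)(c_{V,U'}\otimes1)\Gamma,\qquad
\psi(1\otimes \alpha')(c_{V,U}\otimes1)=(\alpha'\otimes1)\Gamma .
\]
Hence $\psi$ descends to a map $\one\otimes_B(U\otimes U')\to\one\otimes_B(U'\otimes U)$.

Let $\epsilon\colon P\to\one$ be a free resolution. Then $P\otimes P$ is a free resolution as well. With the usual Koszul signs, $\psi$ is a chain endomorphism of $\one\otimes_B(P\otimes P)$. The maps $p_1=1\otimes\epsilon$ and $p_2=\epsilon\otimes1$ from $P\otimes P$ to $P$ both lift the identity of $\one$. So they induce the same isomorphism $p$ onto $\Tor^B(\one,\one)$. From $p_2\psi=p_1$ and $p_1\psi=\Theta^{-1}p_2$ we get $p=\Theta^{-1}p$.
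\end{proof}

\subsection{The top degree}

Let $B$ be finite with top degree $N$.

\begin{lemma}\label{lem:top}
Let $0\le n\le N$, $X=B^n$ and $W=B^{N-n}$.
\begin{enumerate}
\item For every object $Y$ and every $f\in\End(X\otimes Y)$,
\[
(\mu_{N-n,n}\otimes1_Y)(1_W\otimes f)(\Delta_{N-n,n}\otimes1_Y)=1_G\otimes\ptr_X\bigl(f\circ(S\theta_X^{-1}\otimes1_Y)\bigr).
\]
\item The morphism $\pi\colon W\to G\otimes X^*$ induced by $\mu_{N-n,n}$ is an epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is invertible, $(\pi\otimes1)\Delta_{N-n,n}\colon G\to G\otimes X^*\otimes X$ equals $1_G\otimes(1\otimes\phi)\mathrm{coev}$ for a unique $\phi\in\End(X)$. The left hand side of (1) is then $1_G\otimes\ptr_X(f\circ(\phi\otimes1))$. It remains to find $\phi$.

Let $i_1,i_2$ be the two inclusions of $B$ into the braided tensor product algebra $B\otimes B$. In the convolution algebra we have $\Delta=i_1*i_2$, so $i_1=\Delta*(i_2S)$. Multiply this on the left by $\Delta|_G$, and use that $G$ is annihilated by all positive degrees. We obtain
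\[
(\mu\otimes1)(1\otimes c)(\Delta\otimes1)=(1\otimes\mu)(\Delta\otimes S)\qquad\text{on }G\otimes B .
\]
The component $G\otimes X\to G\otimes X$ of this identity is
\begin{equation}\label{eq:integral}
(\mu_{N-n,n}\otimes1)(1\otimes c_{X,X})(\Delta_{N-n,n}\otimes1)=1_G\otimes S .
\end{equation}
Taking $Y=X$ and $f=c_{X,X}$ above, this says $\phi\,\theta_X=S$, which proves (1). In particular $\phi$ is invertible. The automorphism of $G\otimes X^*$ corresponding to $\phi$ factors through $\pi$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstructions}(2)]
By Lemma \ref{lem:top}(2) with $n=N-1$, the object $W=B^{N-1}$ is simple, and $\dim W=\dim G\dim V$. Write
\[
\delta=\Delta_{N-1,1},\qquad \delta'=\Delta_{1,N-1},\qquad \beta=\mu_{N-1,1},\qquad \beta'=\mu_{1,N-1}.
\]
The products $G\otimes V\to B$ and $V\otimes G\to B$ vanish. Applying $\Delta_{N,1}$ and $\Delta_{1,N}$ to them gives
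\begin{align*}
(\beta\otimes1)(1\otimes c_{V,V})(\delta\otimes1)&=-1_{G\otimes V},& (1\otimes\beta)(\delta'\otimes1)&=-c_{G,V},\\
(1\otimes\beta')(c_{V,V}\otimes1)(1\otimes\delta')&=-1_{V\otimes G},& (\beta'\otimes1)(1\otimes\delta)&=-c_{V,G}.
\end{align*}
Partial traces of the two left identities give $\beta\delta=\beta'\delta'=-\theta_V^{-1}\dim V$. The two right identities give $M_{G,V}=(\beta'\otimes1)(1\otimes\delta\beta)(\delta'\otimes1)$.

The partial trace of $\delta\beta\in\End(W\otimes V)$ over $V$ is the scalar $\beta\delta\cdot\dim G/\dim W=-\theta_V^{-1}$. Hence the partial trace of $M_{G,V}$ over $V$ is $\theta_V^{-2}\dim V$. As $M_{G,V}$ is a scalar, the claim follows.
\end{proof}

\subsection{A twisted adjoint module}

Let $U$ be a $B$-bimodule with actions $\mu_l,\mu_r$, and let $t\in\C^\times$. We make $U\otimes Y$ a bimodule. The left action is $\mu_l\otimes1$. The right action of $B^n$ is $(t\theta_V)^n(\mu_r\otimes1)(1\otimes c_{Y,B^n})$.

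Let $U_{Y,t}$ denote $U\otimes Y$ with the braided adjoint action \cite{Maj94} of this bimodule. The primitive generators $V$ act on it by
\begin{equation}\label{eq:ad}
\mu_l\otimes1-t\,(\mu_r\otimes1)\rho_{V,U}.
\end{equation}
Acting on the degree zero part $Y\subset B_{Y,t}$ gives a map of graded modules $\Phi\colon B\otimes Y\to B_{Y,t}$, whose source is free. In degree $n$ it is
\[
\Phi_n=\sum_{i=0}^n(t\theta_V)^i(\mu_{n-i,i}\otimes1)\bigl(1\otimes(S\otimes1)M_{B^i,Y}\bigr)(\Delta_{n-i,i}\otimes1).
\]

\begin{lemma}\label{lem:free}
We have $\Phi_N=P_Y(t)\cdot1_{G\otimes Y}$. If $P_Y(t)\neq0$, then $\Phi$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}(1), the $i$-th summand of $\Phi_N$ is $(t\theta_V)^i$ times the partial trace of $(S^2\theta^{-1}\otimes1)M_{B^i,Y}$. By \eqref{eq:S2} it equals $t^i\chi_Y(B^i)$.

Suppose $\ker\Phi$ has a non-zero component $Z\subset B^n\otimes Y$. The mate $(B^n)^*\otimes Z\to Y$ of this inclusion is non-zero. By Lemma \ref{lem:top}(2), the action $B^{N-n}\otimes Z\to G\otimes Y$ is then non-zero. So $\Phi_N$ has a kernel, and $P_Y(t)=0$. Thus $P_Y(t)\neq0$ implies that $\Phi$ is injective, and hence bijective in each degree.
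\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstructions}(3)]
Since $\Phi_N=0$, there is a least $n\ge1$ for which $\Phi_n$ is not surjective. The image of $\Phi_n$ is then obtained by letting $V$ act on all of $B^{n-1}\otimes Y$. By \eqref{eq:ad}, it is the projection to $B^n\otimes Y$ of the image of $1-t\rho_V$ on $V^{\otimes n}\otimes Y$. So $t\rho_V$ has the eigenvalue $1$. Now use $\rho_V^n=\theta_Y^{-1}\theta_{V^{\otimes n}\otimes Y}$.
\end{proof}

\subsection{Twisted cyclic homology}

\begin{proof}[Proof of Theorem \ref{thm:obstructions}(4)]
We apply $F$ only to components of total degree $n$. Since $\theta_{Y'}=\theta_Y$, the rotation $\rho_{X,\one}$ acts trivially on $F(X)$. By \eqref{eq:rho}, the spaces $F(B^{\otimes(r+1)})$, $r\ge0$, therefore form a cyclic vector space. The faces are given by multiplication and the cyclic operator by rotation.

We first show that its Hochschild complex is acyclic. For a bimodule $U$ put
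\[
F_0(U)=\Hom(Y',\one\otimes_BU_{Y,1}),
\]
again in degree $n$. By \eqref{eq:ad} this is the cokernel of the map $F(V\otimes U)\to F(U)$ induced by $\mu_l-\mu_r\rho$. Since $V$ generates $B$, \eqref{eq:rho} allows us to replace $V$ by $B$ here. It follows that $F_0(B\otimes X\otimes B)\cong F(X\otimes B)$, and that $F_0$ takes the bar resolution of $B$ to the Hochschild complex.

For $U=B\otimes X\otimes B$ the module $U_{Y,1}$ is free. To see this, filter it by the degree of the right factor $B$. By \eqref{eq:ad}, the action on each subquotient is left multiplication. Hence the Hochschild homology is the degree $n$ part of $\Hom(Y',\Tor^B(\one,B_{Y,1}))$. It vanishes, because $B_{Y,1}$ is free on generators of degree zero by Lemma \ref{lem:free}.

Let $B^+$ be the augmentation ideal and $C_r=F((B^+)^{\otimes r})$ for $1\le r\le n$. Let $\lambda$ be $(-1)^{r-1}$ times the rotation on $C_r$. The normalized Hochschild complex consists of the first two columns of the cyclic bicomplex of $C_\bullet$, and the whole bicomplex is filtered by shifts of these two columns. So it is acyclic. In characteristic zero it is quasi-isomorphic to Connes' complex $C_\bullet/(1-\lambda)$; see \cite[Sections 1.4, 2.1, 2.2]{Lod98}. Taking the Euler characteristic gives
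\begin{equation}\label{eq:euler}
\sum_{r=1}^n\frac{(-1)^{r-1}}{r}\sum_{i=0}^{r-1}\Tr(\lambda^i\mid C_r)=0 .
\end{equation}

The terms with $i=0$ add up to $\langle\Lambda_n\rangle$. For $i\ne0$, decompose $C_r$ according to the compositions of $n$ into $r$ parts. Only compositions which are invariant under the shift by $i$ contribute to the trace. Such a composition gives a summand $F(X^{\otimes g})$ with $g=r/\gcd(i,r)$, where $X$ is a tensor product of components of $B$ of total degree $n/g$. On it $\lambda^i$ acts as $\pm\rho_X^l$, with $l=i/\gcd(i,r)$.
\end{proof}

\begin{example}
For $B(1,-1)$ we have $\ch B=1+[V_1]t+t^2$ and $x=-q^{-1/2}$. For $Y=V_{y-1}$ we get $P_Y(t)=(1+q^yt)(1+q^{-y}t)$. Its zeros $-q^{\mp y}$ are the ratios $\theta_Y/\theta_{Y'}$ for $Y'=V_{y-1\pm1}\boxtimes\C_1$, in accordance with part (3). Moreover $M_{G,V}=x^4=q^{-2}$ and $\theta_V=-q$, in accordance with part (2).
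\end{example}

\section{Consequences for $\sl_2$}\label{sec:sl2}

From now on $B=B(j,z)$. By \eqref{eq:data}, the object $V_{jn-2u}$ is resonant in degree $n$ if and only if
\begin{equation}\label{eq:resonance}
z^{n(n-1)}Q^{u(u-1-jn)}=1 .
\end{equation}

\subsection{The order of the scalar}

\begin{proposition}\label{prop:order}
There is an absolute constant $m_0$ such that, whenever $B(j,z)$ is finite:
\begin{enumerate}
\item $z^{m_0}$ is a power of $Q$;
\item if $x^R=1$, then $h$ divides $Rj(j+2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $m$ be the order of $z$ in $\C^\times/\langle Q\rangle$, and put $f(t)=1/P_\one(t)=\sum\dim(D_n)t^n$. By Theorem \ref{thm:obstructions}(1) and \eqref{eq:resonance}, $D_n=0$ unless $m$ divides $n(n-1)$.

If $m=\infty$, then $P_\one(t)=1/(1-t\dim V)$ is not a polynomial. So $m$ is finite and all twists are roots of unity. By Theorem \ref{thm:obstructions}(3), $P_\one$ has no zeros in the open unit disc. Thus $f$ is holomorphic and nowhere zero there.

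Let $r>1$ be a prime power dividing $m$. Then $f=f_0-f_1$, where $f_i$ only involves exponents congruent to $i$ modulo $r$. For every $r$-th root of unity $\zeta$, the function $f_0(t)-\zeta f_1(t)=f(\zeta t)$ has no zeros in the disc. Hence $\varphi=f_1/f_0$ is meromorphic on the disc and omits all $r$-th roots of unity. It satisfies $\varphi(0)=0$ and $\varphi'(0)=\dim V\ge\sqrt2$. By Lemma \ref{lem:schwarz} we get $r\le r_0$, and we take $m_0=\mathrm{lcm}(1,\dots,r_0)$.

(2) The top component is $V_0$ or $V_k$ in degree $N$, so $M_{G,V}=\pm x^{2N}$. Since $\theta_V=x\theta_{V_j}$, Theorem \ref{thm:obstructions}(2) gives $\theta_{V_j}^2\in\pm\langle x\rangle$. Hence $1=\theta_{V_j}^{4R}=Q^{Rj(j+2)}$.
\end{proof}

Part (1) leaves at most $m_0h$ values of $z$ for each $j$. This proves Theorem \ref{thm:main}(2).

\subsection{A numerical test}

\begin{lemma}\label{lem:trace}
Let $X\in\CC_h$ and $0<y,y'<h$. The trace of $\rho_X$ on $\Hom(V_{y'-1},X^{\otimes g}\otimes V_{y-1})$ is a sum of roots of unity. The number of summands is the number of weights $\lambda$ of $X$ with $g\lambda\equiv y'-y$, plus the number with $g\lambda\equiv-y'-y$, modulo $2h$.
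\end{lemma}

\begin{proof}
Bending the strand $V_{y-1}$ identifies this space with $\Hom(\mathbf X,X^{\otimes g})$, where $\mathbf X=V_{y'-1}\boxtimes V_{y-1}$ lies in the center $\CC_h\boxtimes\CC_h^{\mathrm{rev}}$. The rotation then carries one strand $X$ over $V_{y'-1}$ and under $V_{y-1}$. So, up to a root of unity and complex conjugation, its trace is the generalized Frobenius--Schur indicator $\nu^{\mathbf X}_{g,1}(X)$ of \cite{NS10}.

The $\mathrm{SL}_2(\Z)$-equivariance of these indicators \cite[Section 5]{NS10} gives
\[
\nu^{\mathbf X}_{g,1}(X)=\sum_{\mathbf Z}\mathsf S_{\mathbf X\mathbf Z}\,\theta_{\mathbf Z}^g\dim\Hom(\mathbf Z,X).
\]
Here $\mathbf Z$ runs over the simple objects of the center, and $\mathsf S$ is its unitary $S$-matrix. In terms of the modular data $\mathsf S,\mathsf T$ of $\CC_h$ and the fusion matrix $\mathsf N_X$, this is the $(y',y)$ entry of $\mathsf S\mathsf T^g\mathsf N_X\mathsf T^{-g}\mathsf S^{-1}$.

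Identify $[V_{y-1}]$ with the odd function $\delta_y-\delta_{-y}$ on $\Z/2h\Z$. Put $\mathsf U\delta_y=\delta_{y+1}$ and $\mathsf K\delta_y=q^y\delta_y$. Then $\mathsf N_X=\sum_\lambda\mathsf U^\lambda$, summed over the weights of $X$, and $\mathsf T\delta_y=q^{(y^2-1)/2}\delta_y$. The matrix $\mathsf S$ is a multiple of the Fourier transform, which conjugates $\mathsf U$ to $\mathsf K$ and $\mathsf K$ to $\mathsf U^{-1}$. Hence
\[
\mathsf S\mathsf T^g\mathsf N_X\mathsf T^{-g}\mathsf S^{-1}=\sum_\lambda q^{g\lambda^2/2}\,\mathsf K^\lambda\mathsf U^{-g\lambda}.
\]
Apply this to $\delta_y-\delta_{-y}$, read off the coefficient of $\delta_{y'}$, and use that the weights are symmetric under $\lambda\mapsto-\lambda$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $B(j,z)$ be finite. Let $n\geq1$, and let $y,\nu$ be integers with $0<y<h$ and $0<y+2\nu<h$. Assume
\begin{equation}\label{eq:test}
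\gcd(y,h)=1,\qquad x^{n^2}Q^{\nu(y+\nu)}=1 .
\end{equation}
Put $\langle X\rangle=\dim\Hom(V_{y+2\nu-1},X\otimes V_{y-1})$. Then:
\begin{enumerate}
\item $|\langle\Lambda_n\rangle|\le n2^{n+1}(j+1)^{n/2}$.
\item Suppose $4\mid n$, $\gcd(n,\nu)=1$ and $|2\nu|\le jn<\min(y,h-y)$. Then $\ell(jn/2-\nu,\,n)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y$ is even, then $h$ is odd, and we replace $(y,\nu)$ by $(h-y,-\nu)$. This preserves \eqref{eq:test}. It preserves $\langle-\rangle$, since it amounts to tensoring with $V_k$. It preserves $\ell(jn/2-\nu,n)$ by the symmetry of weights. So we may assume $\gcd(y,2h)=1$.

Let $Y=V_{y-1}\boxtimes\C_0$ and $Y'=V_{y+2\nu-1}\boxtimes\C_n$. By \eqref{eq:data}, the automorphism $q\mapsto q^y$ of $\mathbb Q(q)$ takes the positive number $P_\one(1)$ to $P_Y(1)$. Hence $P_Y(1)\ne0$. The second condition in \eqref{eq:test} says $\theta_{Y'}=\theta_Y$. So Theorem \ref{thm:obstructions}(4) applies.

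The factor $\PP_x$ only multiplies $\rho_X$ by a root of unity. On $F(X^{\otimes g})$ we have $\rho_X^g=1$, so the trace of $\rho_X^l$ is a Galois conjugate of the trace of $\rho_X$. Thus Lemma \ref{lem:trace} bounds every term in Theorem \ref{thm:obstructions}(4). Part (1) follows, because a summand $X$ of $V^{\otimes n/g}$ has at most $(j+1)^{n/2}$ weights.

In the situation of (2), the weights of $X$ satisfy $|g\lambda|\le jn$. The number $2y+2\nu$ has distance greater than $jn$ from $2h\Z$. So a weight can only contribute if $g\lambda=2\nu$. As $g\mid n$ and $\gcd(n,\nu)=1$, this forces $g=2$ and $\lambda=\nu$, which is odd. But all weights in the even degree $n/2$ are even. Hence all terms vanish, and $\langle\Lambda_n\rangle=0$.

Finally, for $b\le jn$ the product $V_b\otimes V_{y-1}$ is the sum of the $V_{y-1+\lambda}$ over the weights $\lambda$ of $V_b$. So $\langle\Lambda_n\rangle$ is the multiplicity of the weight $2\nu$ in $\Lambda_n$, and we conclude by (D2).
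\end{proof}

\section{The classification}\label{sec:classification}

The twelve pairs of Theorem \ref{thm:main} are exactly those for which, with $a$ as in \eqref{eq:a},
\begin{equation}\label{eq:list}
z^a=Q^j\ \text{ and }\ ja\le3,\qquad\text{or}\qquad z\text{ has order }a+1\ \text{ and }\ ja\le2 .
\end{equation}
In each case the diagram of $\BB$ belongs to one of the one-parameter families in \cite[Table 1]{Hec09}. For large $h$ the parameter is a root of unity outside the finitely many excluded values, so $\BB$ is finite-dimensional. By (D1), $B(j,z)$ is finite.

For the converse, assume that $B(j,z)$ is finite, that \eqref{eq:list} fails, and that $h$ is large. We put
\[
n_0=60m_0,\qquad L=h^{1/20}.
\]
All implied constants below are absolute, and $o(\cdot)$ refers to $h\to\infty$.

By Proposition \ref{prop:order}(1), $x^{4m_0}$ is a power of $Q$. Hence $x^{n_0^2}=Q^E$ for an integer $E$ divisible by $900m_0$, and thus by every prime factor of $n_0$. For $n_0\mid n$, the second condition in \eqref{eq:test} becomes
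\begin{equation}\label{eq:congruence}
\nu(y+\nu)+E(n/n_0)^2\equiv0\pmod h .
\end{equation}

We will solve this congruence along a line. A sequence of integer points $(n_\sigma,\nu_\sigma)=(n_*,\nu_*)+\sigma(n_1,\nu_1)$, $\sigma\in\Z$, is an \emph{admissible line} if the following hold:
\begin{itemize}
\item $n_0\mid n_\sigma$ and $\gcd(\nu_\sigma,n_0)=1$ for all $\sigma$, and $\nu_1\neq0$;
\item the determinant $n_*\nu_1-n_1\nu_*$ is non-zero, and all its prime factors divide $n_0$;
\item $0<n_\sigma\le L^3$ and $|\nu_\sigma|\le L^5$ for $L\le\sigma\le2L$.
\end{itemize}
Lemma \ref{lem:sieve} shows that on an admissible line $\gcd(n_\sigma,\nu_\sigma)=1$. It also provides a point $(n,\nu)=(n_\sigma,\nu_\sigma)$ with $L\le\sigma\le2L$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $x^{n^2}=1$;
\item[(ii)] \eqref{eq:congruence} has a solution $y$ prime to $h$ with $L^5<y<h-L^5$.
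\end{enumerate}

\subsection{Small spin}

Let $j\le L^2$. We write $u_\sigma=jn_\sigma/2-\nu_\sigma$.

\begin{proposition}\label{prop:roots}
There is an admissible line such that $0\le u_\sigma\le jn_\sigma\le L^5$ and $\ell(u_\sigma,n_\sigma)\ne0$ for all $L\le\sigma\le2L$.
\end{proposition}

This finishes the case of small spin. Alternative (i) is impossible by Proposition \ref{prop:order}(2), since $n^2j(j+2)\le3L^{10}<h$. Alternative (ii) contradicts Proposition \ref{prop:test}(2).

\begin{proof}
\emph{Case 1: $a\ge2n_0L$.} Take $n_\sigma=n_0\sigma$ and $u_\sigma=1$, so that $\nu_\sigma=jn_0\sigma/2-1$. This line has determinant $n_0$ and is admissible. The claim follows from (D4).

\smallskip
In the remaining cases $a<2n_0L$. We work in the box $\Pi$ given by $0\le u\le L^5$ and $0\le jn\le L^5$. By (D3) and Theorem \ref{thm:obstructions}(1), every $(u,n)\in\Pi$ with $d(u,n)\ne0$ satisfies \eqref{eq:resonance}; note that this equation is invariant under $u\mapsto jn+1-u$. The numbers $\ell(u,n)$ in $\Pi$ are determined by the numbers $d(u,n)$ in $\Pi$.

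\smallskip
\emph{Case 2: $z^a=Q^j$.} Here $ja\ge4$. If $ja=4$, then $x^{4a}=Q^{4j-j^2a}=1$, which contradicts Proposition \ref{prop:order}(2). So $ja\ge5$.

Raise \eqref{eq:resonance} to the power $a$. The resulting exponent of $Q$ is $O(L^{11})$, hence less than $h$ in absolute value, and so it must vanish. Twice this exponent gives the equation
\begin{equation}\label{eq:casimir}
au(2u-2-jn)+jn(2n-2-au)=0 .
\end{equation}
The order of $z$ is at least $h/j>L^5$, so (D5) is available in $\Pi$.

We now follow Kac's proof of the denominator identity \cite[Chapter 10]{Kac90}. Let $(u,n)\in\Pi$.
\begin{itemize}
\item If $2u\ge jn+1$, then (D3) shows that $d(u,n)$ vanishes or expresses it by a coefficient with smaller $u$.
\item If $2n\ge au+1$, then (D5) does the same with smaller $n$.
\item Otherwise both terms of \eqref{eq:casimir} are non-positive, and they both vanish only for $(u,n)=(0,0)$.
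\end{itemize}
So $d$ is determined on $\Pi$ by $d(0,0)=1$.

The coefficients of the Weyl denominator of the Kac--Moody algebra with Cartan matrix $\left(\begin{smallmatrix}2&-j\\-a&2\end{smallmatrix}\right)$ have the same two symmetries, and they are also supported on \eqref{eq:casimir}. Hence they agree with $d$ on $\Pi$. It follows that $\ell(u,n)>0$ for every positive root $(u,n)\in\Pi$ of this algebra.

The algebra is hyperbolic. By \cite[Proposition 5.10]{Kac90}, every non-zero lattice vector of non-positive norm is a root. With $\nu=jn/2-u$, this condition on the norm reads
\[
\nu^2\le\frac{j^2}{4}\Bigl(1-\frac4{ja}\Bigr)n^2 ,
\]
and the right hand side is at least $n^2/20$. So we may take $n_\sigma=5n_0\sigma$ and $\nu_\sigma=1+n_0\sigma$. This line has determinant $-5n_0$ and is admissible.

\smallskip
\emph{Case 3: $z$ has order $a+1$.} Here $ja\ge3$. Raising \eqref{eq:resonance} to the power $a+1$ shows, as before, that $d$ is supported in $\Pi$ on $u=0$ and $u=jn+1$. The terms with $u=0$ are those of $1/(a+1)_t$, and (D3) gives the others. Thus on $\Pi$ the series $(\ch\BB)^{-1}$ agrees with
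\[
\frac1{(a+1)_t}-\frac{w}{(a+1)_{w^jt}} .
\]

Substitute $w=\xi\eta^a$ and $t=\eta^{-1}$, so that $w^ut^n=\xi^u\eta^{au-n}$. Then, for $s\ge1$ and $(s,as-r)\in\Pi$, the number $\ell(s,as-r)$ is the coefficient of $\xi^s\eta^r$ in
\[
-\log\left(1-\frac{\xi\,(a+1)_\eta}{(a+1)_{\xi^j\eta^{ja-1}}}\right)=-\log\bigl(1-\xi-\xi\eta+O(\eta^2)\bigr).
\]
Here we used $ja-1\ge2$, and the omitted coefficients are polynomials in $\xi$.

For $r\ge1$, the coefficient of $\eta^r$ is a rational function of $\xi$ whose only pole is at $\xi=1$, with leading term $\frac1r(1-\xi)^{-r}$. So the coefficient of $\xi^s\eta^r$ is asymptotic to $s^{r-1}/r!$ as $s\to\infty$. Modulo $\eta^{n_0+1}$, only finitely many different series occur as $j$ and $a$ vary. Hence $\ell(s,as-r)>0$ in $\Pi$ whenever $1\le r\le n_0$ and $s$ exceeds an absolute constant.

Let $r=\gcd(a,n_0)$. Choose $1\le s_0\le n_0$ prime to $n_0$ with $as_0\equiv r\pmod{n_0}$. Put $u_\sigma=s_0+n_0\sigma$ and $n_\sigma=au_\sigma-r$. This line has determinant $rn_0$ and $\nu_1=n_0(ja-2)/2\ne0$. Moreover $n_\sigma=O(L^2)$ and $jn_\sigma=O(L^4)$. So it is admissible and has the required properties.
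\end{proof}

\subsection{Large spin}

Let $j>L^2$. We use the admissible line $n_\sigma=n_0$, $\nu_\sigma=1+n_0\sigma$, and we put $n=n_0$.

In alternative (ii) we obtain $y$ and $\nu=O(L)$. In alternative (i) we take $\nu=0$ and any $y$ prime to $h$ with $L^5<y<h-L^5$. In both cases \eqref{eq:test} holds, so Proposition \ref{prop:test}(1) gives
\begin{equation}\label{eq:upper}
\langle\Lambda_n\rangle=O(j^{n/2}).
\end{equation}

Put $A=\min(y,h-y)$ and $J=\min(A,j)$. Then $J\ge L^2$ and $\nu=o(J)$.

\begin{proposition}\label{prop:large}
There is an absolute constant $\kappa>0$ with $\langle\Lambda_n\rangle\ge\kappa J^2j^{n-3}$.
\end{proposition}

Since $n\ge60$, this contradicts \eqref{eq:upper} and completes the proof of Theorem \ref{thm:main}.

\begin{proof}
By the fusion rules, $\langle X\rangle=\sum_{e\in I}[X:V_e]$. Here $I$ is the set of even numbers from $2|\nu|$ up to a bound between $A$ and $3A$. In degree $n$ only $e\le nj$ can occur, so only $e=O(J)$ is relevant. Counting paths gives, for $i\ge2$,
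\begin{equation}\label{eq:paths}
[V^{\otimes i}:V_b]\le(j+1)^{i-2},\qquad [V_b\otimes V^{\otimes i}:V_e]\le(e+1)(j+1)^{i-2}.
\end{equation}

We first bound $\langle V^{\otimes n}\rangle$ from below. As $2j\le k$, the product $V\otimes V$ contains every $V_b$ with $b\le2j$ even. Hence $[V_b\otimes V\otimes V:V_{b'}]=\min(b,b')+1$ for even $b,b'\le j$.

Let $e\le j/2$ be even. Count only those paths from $V_0$ to $V_e$ which pass through the interval $[j/2,j]$ in each of the degrees $2,4,\dots,n-2$. This interval contains at least $j/5$ even numbers, so
\[
[V^{\otimes n}:V_e]\ge(j/5)^{n/2-1}(j/2)^{n/2-2}(e+1).
\]
Summing over the even $e$ with $2|\nu|\le e\le J/2$, we find that $\langle V^{\otimes n}\rangle$ is at least a positive constant times $J^2j^{n-3}$.

Next, let $R_m$ be the sum of the isotypic components of $V^{\otimes m}$ which are resonant in degree $m$. By Theorem \ref{thm:obstructions}(1), the coefficients of $D_m$ are bounded in absolute value by those of $2^mR_m$. Expanding $-\log(1-[V]t+D_2t^2+\cdots)$ gives
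\[
\Bigl|\langle\Lambda_n\rangle-\frac1n\langle V^{\otimes n}\rangle\Bigr|=O\Bigl(\sum_{m=2}^n\langle R_m\otimes V^{\otimes(n-m)}\rangle\Bigr).
\]

For fixed $m$, condition \eqref{eq:resonance} is either never satisfied or is a monic quadratic congruence for $u$ modulo $h$. By Lemma \ref{lem:quadratic}, an interval of length $O(J)$ contains $o(J)$ resonant labels $b$, and an interval of length $O(j)$ contains $o(j)$ of them. We now apply \eqref{eq:paths}.
\begin{itemize}
\item For $m\le n-2$ there are $o(j)$ resonant labels $b$. Each has multiplicity $O(j^{m-2})$ in $R_m$, and $\langle V_b\otimes V^{\otimes(n-m)}\rangle=O(J^2j^{n-m-2})$.
\item For $m=n-1$ we have $\langle V_b\otimes V\rangle=O(J)$, and this vanishes unless $|b-j|=O(J)$. That leaves $o(J)$ labels, each of multiplicity $O(j^{n-3})$.
\item For $m=n$ only $b=O(J)$ contributes. That leaves $o(J)$ labels, each of multiplicity $O(Jj^{n-3})$.
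\end{itemize}
In every case the contribution is $o(J^2j^{n-3})$, which proves the claim.
\end{proof}

\appendix

\section{Some analytic and arithmetic tools}

Sharp bounds for maps omitting the roots of unity are known; see \cite{CDT25} for the holomorphic case. We only need the following soft statement.

\begin{lemma}\label{lem:schwarz}
There is a constant $r_0$ with the following property. If $\varphi$ is meromorphic on the unit disc, satisfies $\varphi(0)=0$ and $|\varphi'(0)|\ge\sqrt2$, and omits all $r$-th roots of unity, then $r\le r_0$.
\end{lemma}

\begin{proof}
Suppose there are such functions $\varphi_r$ for arbitrarily large $r$. They omit three values which converge to $1,i,-1$. After composing with M\"obius transformations that tend to the identity, Montel's theorem applies. So a subsequence of the $\varphi_r$ converges locally uniformly to a meromorphic function $\varphi$, with $\varphi(0)=0$ and $|\varphi'(0)|\ge\sqrt2$.

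Suppose $\varphi$ takes a value on the unit circle. By Rouch\'e's theorem, the $\varphi_r$ then take all values in a fixed neighbourhood of it for large $r$, and this neighbourhood contains an $r$-th root of unity. That is impossible. So $\varphi$ maps the disc into itself, which contradicts the Schwarz lemma.
\end{proof}

\begin{lemma}\label{lem:quadratic}
A monic quadratic congruence modulo $h$ has at most two solutions in any interval of length $h^{1/3}$.
\end{lemma}

\begin{proof}
Let $u_1<u_2<u_3$ be solutions of $u^2+bu+c\equiv0$. Then $(u_i-u_1)(u_i+u_1+b)\equiv0$ for $i=2,3$. Eliminating $b$ shows that $h$ divides $(u_2-u_1)(u_3-u_1)(u_3-u_2)$. This product is positive and less than $(u_3-u_1)^3$.
\end{proof}

\begin{lemma}\label{lem:sieve}
Fix a multiple $n_0$ of $30$. Let $h$ be large and $L=h^{1/20}$. Let $E$ be divisible by every prime factor of $n_0$, let $(n_\sigma,\nu_\sigma)$ be an admissible line, and put $E_\sigma=E(n_\sigma/n_0)^2$. Then $\gcd(n_\sigma,\nu_\sigma)=1$ for all $\sigma$. Moreover, there is $\sigma\in[L,2L]$ such that one of the following holds:
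\begin{enumerate}
\item[(i)] $E_\sigma\equiv0\pmod h$;
\item[(ii)] $\nu_\sigma(y+\nu_\sigma)+E_\sigma\equiv0\pmod h$ for some $y$ prime to $h$ with $L^5<y<h-L^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
A common prime factor of $n_\sigma$ and $\nu_\sigma$ divides the determinant, and hence $n_0$. But $\nu_\sigma$ is prime to $n_0$. This proves the first claim.

Call $\sigma$ \emph{good} if $\nu_\sigma(\nu_\sigma^2+E_\sigma)$ is prime to $h$. Primes dividing $n_0$ impose no condition on $\sigma$. Any other prime $p$ is at least $7$, and modulo $p$ our line does not pass through the origin. On such a line a non-zero linear form has at most one zero, and a non-zero quadratic form has at most two. So $p$ excludes at most three residue classes.

Let $\omega$ be the number of prime factors of $h$, and recall that $C^\omega=h^{o(1)}$ for every constant $C$. By inclusion and exclusion, the number of good $\sigma\in[L,2L]$ is at least
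\[
(4/7)^\omega L-O(4^\omega)=h^{1/20-o(1)} .
\]

For good $\sigma$, the congruence in (ii) has a unique solution $y_\sigma$ modulo $h$, and this solution is prime to $h$. If (ii) fails for all $\sigma\in[L,2L]$, we can choose $|y_\sigma|\le L^5$ for all good $\sigma$ in this interval. Put $p_\sigma=\nu_\sigma(y_\sigma+\nu_\sigma)$, so that $p_\sigma\equiv-E_\sigma$, and fix one good $\tau$ in the interval. Then
\[
p_\sigma n_\tau^2\equiv p_\tau n_\sigma^2\pmod h .
\]
Both sides are at most $2L^{16}<h/2$ in absolute value, so they are equal.

If $p_\tau=0$, then (i) holds for $\tau$. Otherwise $\nu_\sigma$ divides $p_\tau n_\sigma^2$, and hence divides $p_\tau$, for every good $\sigma$ in the interval. The $\nu_\sigma$ are distinct, while $p_\tau$ has only $h^{o(1)}$ divisors. This contradicts the count above.
\end{proof}

\end{document}
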